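\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}{\operatorname{av}}

\begin{document}

\title[Ergodic theorems for mean bounded operators]{Noncommutative individual ergodic theorems for mean bounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a positive invertible operator with positive inverse on a noncommutative $L_p$-space, $1<p<\infty$, whose symmetric ergodic averages are uniformly bounded. Hong, Liao and Wang conjectured that these averages converge bilaterally almost uniformly, and almost uniformly if $p\ge2$. We settle this conjecture. When the trace is finite, we prove the bilateral almost uniform convergence, also for mean bounded actions of locally compact groups of polynomial growth. The proof rests on a new kind of maximal inequality: the averages of a positive element of $L_p$ have a common majorant in $L_t$ for every $t<p/(p+1)$. The critical exponent $p/(p+1)$ is sharp. In particular, the individual ergodic theorem holds although the weak type $(p,p)$ inequality fails. The other assertions of the conjecture are false. Almost uniform convergence fails on the hyperfinite $\mathrm{II}_1$ factor for every $p\ge 2$, and on the hyperfinite $\mathrm{II}_\infty$ factor the averages can be unbounded on every nonzero projection, for every $p$. In these examples $\|T^k\|$ grows as slowly as we wish.
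\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the pointwise behaviour of ergodic averages on noncommutative $L_p$-spaces when a norm bound is assumed only for the averages themselves. Individual ergodic theory in von Neumann algebras began with Lance \cite{La} and Yeadon \cite{Ye}, and its $L_p$-theory with the Dunford--Schwartz theorem of Junge and Xu \cite{JX}. Hong, Liao and Wang \cite{HLW} went beyond that class of operators by treating uniformly bounded positive actions of groups of polynomial growth on a single $L_p$-space. Later work covers Lamperti operators \cite{HRW}, actions of amenable groups \cite{CW} and, very recently, all positive contractions \cite{Ak}. In each of these results the operators being averaged are uniformly bounded.

In classical ergodic theory less is needed. Mart\'in-Reyes and de la Torre \cite{MT} proved that a positive invertible operator with positive inverse satisfies the maximal ergodic inequality on $L_p$ as soon as its averages are uniformly bounded, a condition which is obviously necessary. The paper \cite{HLW} closes with the corresponding noncommutative problem. Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. An invertible operator $T$ on $L_p(\M)$ is called \emph{mean bounded} if the averages
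\begin{equation}\label{eq:Zav}
A_n=\frac1{2n+1}\sum_{k=-n}^nT^k
\end{equation}
satisfy $\sup_n\|A_n\|<\infty$. The notions of bilateral almost uniform (b.a.u.) and almost uniform (a.u.) convergence are recalled in Section \ref{sec:prelim}.

\begin{conj}[{\cite[Section 6]{HLW}}]\label{conj}
Let $1<p<\infty$ and let $T$ be a mean bounded operator on $L_p(\M)$ such that $T$ and $T^{-1}$ are positive. Then for every $x\in L_p(\M)$ the sequence $(A_nx)$ converges b.a.u., and it converges a.u.\ if $p\ge2$.
\end{conj}

We show that the first assertion is true on every tracial noncommutative probability space, that it is false for infinite traces, and that the second assertion is false even for finite traces.

The positive result holds for group actions. Let $G$ be a locally compact group of polynomial growth with Haar measure $m$, generated by a compact symmetric neighbourhood $V$ of the identity. By a \emph{positive action} on $L_p(\M)$ we mean a strongly continuous representation $\alpha$ of $G$ by positive operators. We call it \emph{mean bounded} if the operators
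\[
A_nx=\frac1{m(V^n)}\int_{V^n}\alpha_sx\,dm(s),\qquad n\ge1,
\]
are uniformly bounded on $L_p(\M)$. For $G=\mathbb Z$ and $V=\{-1,0,1\}$ they are the averages \eqref{eq:Zav}.

\begin{thm}\label{thm:ind}
Assume that $\tau$ is finite. Let $1<p<\infty$ and let $\alpha$ be a mean bounded positive action of $G$ on $L_p(\M)$. Then for every $x\in L_p(\M)$ the sequence $(A_nx)$ converges b.a.u.\ to $Px$, where $P$ is the ergodic projection onto the fixed points of $\alpha$.
\end{thm}

Thus for such actions the mean ergodic theorem implies the individual one. The underlying maximal inequality treats the center of $\M$ differently from the rest of the algebra. We write $\Tr$ for the center-valued trace.

\begin{thm}\label{thm:max}
Under the same assumptions, let $0<t<p/(p+1)$. There is a constant $C$ such that for every $x\in L_p^+(\M)$ there is a positive measurable operator $F$ with
\[
A_nx\le F\quad(n\ge1),\qquad \big\|(\Tr F^t)^{1/t}\big\|_p\le C\|x\|_p .
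\]
In particular $F\in L_t(\M)$.
\end{thm}

If $\M$ is commutative, then $(\Tr F^t)^{1/t}=F$ and this is the strong type $(p,p)$ inequality. If $\M$ is a factor, it is an estimate from $L_p$ to $L_t$ with $t<1$. The next theorem shows that this loss of integrability is unavoidable, and disproves the remaining parts of Conjecture \ref{conj}.

\begin{thm}\label{thm:counter}
Let $1<p<\infty$ and let $\omega:\mathbb N\cup\{0\}\to[2,\infty)$ be nondecreasing and unbounded. In each of the following cases there are an invertible $a\in\M$ and $x\in L_p^+(\M)$ such that $T=a(\cdot)a^*$ is mean bounded on $L_p(\M)$, $\|T^k\|\le\omega(|k|)$ for all $k\in\mathbb Z$, and the stated property holds.
\begin{enumerate}
\item $\M$ is the hyperfinite $\mathrm{II}_\infty$ factor, and $\sup_n\|e(A_nx)e\|_\infty=\infty$ for every nonzero projection $e\in\M$. In particular $(A_nx)$ does not converge b.a.u.
\item $\M$ is the hyperfinite $\mathrm{II}_1$ factor, $p\ge2$, and $(A_nx)$ does not converge a.u.
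\item $\M$ is the hyperfinite $\mathrm{II}_1$ factor, $p/(p+1)<t\le p$ is given, and $(A_nx)$ has no majorant in $L_t(\M)$. Moreover $(A_n)$ is not of weak type $(p,p)$.
\end{enumerate}
\end{thm}

If $\sup_{k\in\mathbb Z}\|T^k\|<\infty$, none of these three phenomena occurs, by \cite{HLW}. So that hypothesis cannot be weakened to any growth condition, even in the presence of mean boundedness. For $p<2$, a.u.\ convergence of martingales and of ergodic averages was already known to fail, by work of Hong and Ricard \cite{HR}. On $d\times d$ matrices our results identify $1/(p+1)$ as the exact exponent of growth in $d$ of the strong type $(p,p)$ constant (Corollary \ref{cor:matrix}).

The proofs have three main ingredients.

(i) \emph{A maximal inequality with operator weights.} In the commutative case $T$ is a weighted composition operator, and the problem is one about Muckenhoupt weights. For $T=a(\cdot)a^*$ the weights are operator-valued. Hong and Yin \cite{HY} recently obtained a Muckenhoupt theorem for the noncommutative maximal norm with $d\times d$ matrix weights, with constants that may depend on $d$. For the Hilbert transform, dependence on the dimension is known to be necessary \cite{GPTV}. Theorem \ref{thm:weighted} gives an estimate for weights in any finite von Neumann algebra, with constants independent of the algebra. We take reducing operators and scalar reverse H\"older inequalities from the theory of matrix weights \cite{CG}, and the stopping scheme from sparse domination \cite{Le}. The new point is to measure the distance between a weight and its reducing operator in a trace norm. The operator norm, which is used in finite dimensions, is not controlled here.

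(ii) \emph{A transference principle for mean bounded actions.} As in \cite{HLW}, we transfer a maximal inequality from the group to the action. We also have to go in the opposite direction, in order to show that the weights attached to the action satisfy a Muckenhoupt condition. This step comes from Lieb's concavity theorem.

(iii) \emph{Martingales along conditional bases.} The counterexamples start from the rank one matrix martingale used in \cite{JX05} and \cite{HR}. We replace its orthonormal basis by a conditional basis of Babenko type \cite{Ba}, and confine the conditionality to a small proportion of the dimensions. This allows infinitely many such martingales to be realized by the averages of one mean bounded operator.

Section \ref{sec:prelim} contains the preliminaries. The weighted inequality is proved in Section \ref{sec:weight}, Theorem \ref{thm:max} in Section \ref{sec:transfer}, and Theorem \ref{thm:ind} in Section \ref{sec:ind}. The counterexamples are constructed in Section \ref{sec:counter}.

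\section{Preliminaries}\label{sec:prelim}

\subsection{Noncommutative $L_p$-spaces and central norms}

We denote by $L_0(\M)$ the $*$-algebra of $\tau$-measurable operators and refer to \cite{FK} for its basic inequalities. Throughout, $1<p<\infty$ and $p'=p/(p-1)$. We write $X\lesssim Y$ for $X\le CY$ with an inessential constant $C$.

A sequence $(x_n)$ in $L_0(\M)$ converges \emph{b.a.u.}\ to $x$ if for every $\varepsilon>0$ there is a projection $e$ with $\tau(e^\perp)<\varepsilon$ and $\|e(x_n-x)e\|_\infty\to0$. It converges \emph{a.u.}\ if one can achieve $\|(x_n-x)e\|_\infty\to0$. After shrinking $e$ slightly we then also have $\sup_n\|ex_ne\|_\infty<\infty$, respectively $\sup_n\|x_ne\|_\infty<\infty$. A sequence $(A_n)$ of positive maps is of \emph{weak type} $(p,p)$ if for all $x\in L_p^+(\M)$ and $\lambda>0$ there is a projection $e$ with $\tau(e^\perp)\le (C\|x\|_p/\lambda)^p$ and $e(A_nx)e\le\lambda$ for all $n$. It is of \emph{strong type} $(p,p)$ with constant $C$ if, for $x\in L_p^+(\M)$, the $A_nx$ have a common majorant $F$ with $\|F\|_p\le C\|x\|_p$.

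\emph{Until the end of Section \ref{sec:ind} we assume that $\tau(1)=1$.} Then every positive element of $L_0(\M)$ with full support is invertible in $L_0(\M)$. Write the center as $\Zc=L_\infty(\Omega,\mu)$, where $\mu$ is given by $\tau$. The map $\Tr$ extends to $L_0^+(\M)$, with values in the measurable functions $\Omega\to[0,\infty]$. For $a\in L_0(\M)$ and $0<q<\infty$ put
\[
|a|_q=(\Tr|a|^q)^{1/q}.
\]
Thus $\int_E|a|_q^q\,d\mu=\|\chi_Ea\|_q^q$. An inequality between sums of such integrals which holds for all $E\subset\Omega$ holds pointwise a.e.\ for the integrands. We refer to this as \emph{localization}. It shows that $|a^*|_q=|a|_q$, that $|\cdot|_q$ is monotone on positive elements, and that
\begin{equation}\label{eq:holder}
|ab|_q\le|a|_{q_1}|b|_{q_2}\quad\Big(\frac1q=\frac1{q_1}+\frac1{q_2}\Big),\qquad |a+b|_t^t\le|a|_t^t+|b|_t^t\quad(0<t\le1).
\end{equation}
For the first inequality one localizes $\|ab\|_q^q\le\frac q{q_1}\|\lambda a\|_{q_1}^{q_1}+\frac q{q_2}\|\lambda^{-1}b\|_{q_2}^{q_2}$ and then optimizes over rational $\lambda>0$.

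For $y,c\in L_0^+(\M)$ let $\langle y,c\rangle=\Tr(y^{1/2}cy^{1/2})$. If $y=uu^*$ and $c=vv^*$, then $\langle y,c\rangle=|u^*v|_2^2$. Hence the pairing is symmetric and additive in each variable, and for invertible $w\in L_0^+(\M)$,
\begin{equation}\label{eq:pair}
\langle y,c\rangle=\langle w^{1/2}yw^{1/2},w^{-1/2}cw^{-1/2}\rangle\le|w^{1/2}yw^{1/2}|_p\,|w^{-1/2}cw^{-1/2}|_{p'} .
\end{equation}

\subsection{Positive actions of groups of polynomial growth}

The group $G$ is unimodular, and by \cite[Theorem 1.1]{Br} there are $c>0$ and an integer $d(G)\ge0$ with
\begin{equation}\label{eq:growth}
\lim_{n\to\infty}m(V^n)/n^{d(G)}=c.
\end{equation}
We write $|s|$ for the word length of $s\in G$ with respect to $V$. A positive action is bounded on compact subsets of $G$. Since $L_p(\M)$ is reflexive, $s\mapsto\alpha_s^*$ is strongly continuous on $L_{p'}(\M)$. The following lemma applies to each $\alpha_s$.

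\begin{lem}\label{lem:structure}
Let $T$ be an invertible operator on $L_p(\M)$ such that $T$ and $T^{-1}$ are positive. Then $h=T1$ has full support, and there is a Jordan $*$-automorphism $J$ of $\M$ with
\[
Tx=h^{1/2}J(x)h^{1/2},\qquad x\in\M.
\]
Moreover, there are an invertible $w\in L_0^+(\M)$ and a linear order automorphism $\Psi$ of $L_0(\M)$ such that
\begin{equation}\label{eq:Psi}
\Psi x=w^{1/2}(Tx)w^{1/2}\quad(x\in L_p(\M)),\qquad \big\||\Psi b|_t\big\|_p=\big\||b|_t\big\|_p\quad(b\in L_0^+(\M),\ t>0).
\end{equation}
In particular, for $y\in L_0^+(\M)$ we have $w^{1/2}yw^{1/2}\in L_p(\M)$ if and only if $y\in L_p(\M)$, and then $\|w^{1/2}yw^{1/2}\|_p=\|T^{-1}y\|_p$.
\end{lem}

\begin{proof}
The operator $T$ maps the order interval $[-1,1]$ onto $[-h,h]$. Since $T(\M)$ is dense in $L_p(\M)$, the support of $h$ is $1$. So $J=h^{-1/2}T(\cdot)h^{-1/2}$ is a unital linear order automorphism of $\M$. By Kadison's theorems \cite{Ka51,Ka52}, $J$ is a Jordan $*$-automorphism, and it is the direct sum of a $*$-isomorphism and a $*$-anti-isomorphism between central summands. Consequently $J$ extends to an order automorphism of $L_0(\M)$ which is continuous in measure and commutes with the functional calculus. It commutes with $\Tr$ by uniqueness of the center-valued trace. By continuity the formula for $T$ holds on all of $L_p(\M)$.

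The functional $\tau\circ J^{-1}$ is a normal faithful trace, so it equals $\tau(\zeta\,\cdot)$ for a strictly positive $\zeta\in L_1(\Omega)$. Put $w=\zeta^{1/p}h^{-1}$ and $\Psi=\zeta^{1/p}J$. Then $|\Psi b|_t^p=\zeta J(|b|_t^p)$, which gives \eqref{eq:Psi}. The last assertion follows by taking $t=p$.
\end{proof}

\section{Maximal inequalities with operator weights}\label{sec:weight}

Let $Q$ be a finite set. A \emph{$\kappa$-regular tree} on $Q$ is a family $\D$ of nonempty subsets, called cubes, with the following properties: it contains $Q$ and all singletons; any two cubes are nested or disjoint; and for each cube $I\ne Q$ the smallest cube strictly containing $I$ has at most $\kappa\,\#I$ elements. For a family $y=(y_l)$ of numbers or operators we write $\av_Iy=(\#I)^{-1}\sum_{l\in I}y_l$.

\begin{thm}\label{thm:weighted}
Let $\D$ be a $\kappa$-regular tree on $Q$ and let $w_k\in L_0^+(\M)$, $k\in Q$, be invertible. Assume that
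\begin{equation}\label{eq:Ap}
\sum_{k\in I}\big\|w_k^{1/2}(\av_Iy)w_k^{1/2}\big\|_p^p\le K^p\sum_{l\in I}\big\|w_l^{1/2}y_lw_l^{1/2}\big\|_p^p
\end{equation}
for all $I\in\D$ and all $y_l\in L_0^+(\M)$. Let $0<t<p/(p+1)$. Then for all $y_l\in L_0^+(\M)$ with $w_l^{1/2}y_lw_l^{1/2}\in L_p(\M)$ there are $F_k\in L_0^+(\M)$ such that $\av_Iy\le F_k$ whenever $k\in I\in\D$, and
\[
\sum_{k\in Q}\big|w_k^{1/2}F_kw_k^{1/2}\big|_t^p\le C\sum_{l\in Q}\big|w_l^{1/2}y_lw_l^{1/2}\big|_p^p\qquad\text{a.e.\ on }\Omega .
\]
The constant $C$ depends only on $p,t,\kappa$ and $K$.
\end{thm}

We begin with an unweighted estimate. Building a majorant from weak type projections at all levels is a known device, see \cite{JX,CR}.

\begin{lem}\label{lem:cuc}
Let $0<r<1$, $I\in\D$ and $z_l\in L_0^+(\M)$ for $l\in I$. Assume that $\beta=\Tr(\av_Iz)$ is finite a.e. Then there are $Z_k\in L_0^+(\M)$, $k\in I$, such that $\av_Jz\le Z_k$ for all cubes $J$ with $k\in J\subset I$, and $\av_I(\Tr Z^r)\le C_r\beta^r$ a.e.
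\end{lem}

\begin{proof}
On $\{\beta=0\}$ we take $Z=0$. Dividing by $\beta$ elsewhere, we may assume that $\beta=1$. The averages of $z$ over the successive generations of cubes in $I$ form a finite positive martingale $(z^{(n)})_{n\ge0}$ in $L_1(\ell_\infty(I)\otimes\M)$, for the trace $\av_I\otimes\tau$. Given $\lambda>0$, let $q_{-1}=1$ and $q_n=q_{n-1}\chi_{[0,\lambda]}(q_{n-1}z^{(n)}q_{n-1})$, and let $q(\lambda)$ be the last of these projections. Cuculescu's inequality \cite{Cu} says that $q(\lambda)z^{(n)}q(\lambda)\le\lambda$ for all $n$, and that the trace of $q(\lambda)^\perp$ is at most $\|z\|_1/\lambda$. The construction commutes with cutting by projections of $\Zc$. So localization gives $\av_I(\Tr q(\lambda)^\perp)\le1/\lambda$.

For $j\ge0$ put $e_j=\bigwedge_{i\ge j}q(2^i)$ and $\pi_j=e_j-e_{j-1}$, with $e_{-1}=0$. Then
\[
\sum_j\pi_j=1,\qquad \pi_jz^{(n)}\pi_j\le2^j,\qquad \av_I(\Tr\pi_j)\le2^{2-j}.
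\]
Let $Z=\sum_j2^{j+1}(j+1)^2\pi_j$. As $r<1$, we have $\av_I(\Tr Z^r)\le C_r$. Finally
\[
\big\|(z^{(n)})^{1/2}Z^{-1}(z^{(n)})^{1/2}\big\|_\infty\le\sum_j\frac{\|\pi_jz^{(n)}\pi_j\|_\infty}{2^{j+1}(j+1)^2}\le1,
\]
which means that $z^{(n)}\le Z$.
\end{proof}

Under the assumptions of Theorem \ref{thm:weighted}, define
\[
\rho_k(y)=|w_k^{1/2}yw_k^{1/2}|_p,\qquad\rho_k^*(c)=|w_k^{-1/2}cw_k^{-1/2}|_{p'},
\]
and, for $k\in I\in\D$,
\[
W_I=\av_Iw,\qquad u_I(k)=\rho_k(W_I^{-1}),\qquad v_I(k)=\rho_k^*(W_I).
\]

\begin{lem}\label{lem:RH}
There are $q>p$, $s>p'$ and $C$, depending only on $p,\kappa,K$, such that for every $I\in\D$,
\[
\av_I(u_I^q)\le C\quad\text{and}\quad\av_I(v_I^s)\le C\qquad\text{a.e.\ on }\Omega.
\]
\end{lem}

\begin{proof}
We have $\sum_{l\in I}\langle y_l,\av_Ic\rangle=\sum_{k\in I}\langle\av_Iy,c_k\rangle$ for positive families $y$ and $c$. By \eqref{eq:pair} and duality, \eqref{eq:Ap} therefore also holds with $(w^{-1},p')$ in place of $(w,p)$. Localizing both inequalities, we get for every cube $J$
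\begin{equation}\label{eq:localAp}
\sum_{k\in J}\rho_k(\av_Jy)^p\le K^p\sum_{l\in J}\rho_l(y_l)^p,\qquad\sum_{k\in J}\rho^*_k(\av_Jc)^{p'}\le K^{p'}\sum_{l\in J}\rho^*_l(c_l)^{p'}.
\end{equation}
Note that $\rho_l(w_l^{-1})=\rho_l^*(w_l)=1$, and that
\[
\av_I(w^{-1})-W_I^{-1}=\av_I\big(|w^{-1/2}-w^{1/2}W_I^{-1}|^2\big)\ge0 .
\]
So the choices $J=I$, $y=w^{-1}$ and $c=w$ give
\begin{equation}\label{eq:uv}
\av_I(u_I^p)\le K^p,\qquad\av_I(v_I^{p'})\le K^{p'}.
\end{equation}
In particular $0<u_I,v_I<\infty$ a.e. Next let $J\subset I$ and take $y_l=u_I(l)^{-p'}W_I^{-1}$ in \eqref{eq:localAp}. This yields
\[
\big(\av_Ju_I^p\big)^{1/p}\big(\av_Ju_I^{-p'}\big)^{1/p'}\le K .
\]
Thus, at almost every point of $\Omega$, the function $u_I^p$ is a scalar $A_p$ weight on the tree of cubes in $I$, with a uniform constant. Likewise $v_I^{p'}$ is an $A_{p'}$ weight. On a $\kappa$-regular tree such a weight $\varphi$ satisfies the reverse H\"older inequality $\av_I(\varphi^{1+\varepsilon})\le C(\av_I\varphi)^{1+\varepsilon}$ of Coifman and Fefferman \cite{CF}, with $\varepsilon>0$ and $C$ depending only on $p,\kappa,K$. Together with \eqref{eq:uv} this proves the lemma.
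\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Define $r\in(0,1)$ by $1/t=1/p+1/r$, and let $f(l)=\rho_l(y_l)$. By \eqref{eq:pair} and Lemma \ref{lem:RH},
\begin{equation}\label{eq:beta}
\beta_I:=\langle\av_Iy,W_I\rangle\le\av_I(fv_I)\lesssim\big(\av_If^{s'}\big)^{1/s'},\qquad\text{where } s'<p .
\end{equation}
For each cube $I$, apply Lemma \ref{lem:cuc} to $z_l=W_I^{1/2}y_lW_I^{1/2}$. We obtain operators $Z_{I,k}$ with
\begin{equation}\label{eq:dom}
\av_Jy\le W_I^{-1/2}Z_{I,k}W_I^{-1/2}\qquad(k\in J\subset I).
\end{equation}
At almost every point of $\Omega$, the set
\[
B_I=\{k\in I:\Tr Z_{I,k}^r>2C_r\beta_I^r\}
\]
has at most $\#I/2$ elements. The family $(B_I)_{I\in\D}$ takes finitely many values. After splitting $\M$ into finitely many central summands, we may assume that it is constant on $\Omega$.

Let $\mathscr S\subset\D$ be the smallest family which contains $Q$ and, together with each $I$, the maximal cubes contained in $B_I$. These maximal cubes partition $B_I$. Hence the sets $E_I=I\setminus B_I$, $I\in\mathscr S$, are pairwise disjoint, and $\#E_I\ge\#I/2$. For $k\in I\in\mathscr S$, consider the smallest cube which contains $k$ and meets $E_I$, and choose a point $k_I\in E_I$ in it. Define
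\[
F_k=\sum_{I\in\mathscr S,\ I\ni k}W_I^{-1/2}Z_{I,k_I}W_I^{-1/2}.
\]
Let $k\in J\in\D$, and let $I$ be the smallest member of $\mathscr S$ containing $J$. Then $J\not\subset B_I$, so $k_I\in J$. Now \eqref{eq:dom} gives $\av_Jy\le F_k$.

It remains to estimate $F_k$. We have $|w_k^{1/2}W_I^{-1/2}|_{2p}^2=u_I(k)$, and $|Z_{I,k_I}|_r\lesssim\beta_I$ because $k_I\notin B_I$. So \eqref{eq:holder} gives
\[
\big|w_k^{1/2}F_kw_k^{1/2}\big|_t^t\lesssim\sum_{I\in\mathscr S,\ I\ni k}\beta_I^t\,u_I(k)^t .
\]
Fix a point of $\Omega$ outside a null set. For $\sigma\ge1$ let $M_\sigma g(k)=\max_{I\ni k}(\av_Ig^\sigma)^{1/\sigma}$. By the scalar Doob inequality, $M_\sigma$ is bounded on $\ell_\xi(Q)$ for $\xi>\sigma$, with a constant depending only on $\xi$ and $\sigma$. For $g\ge0$ on $Q$, H\"older's inequality, Lemma \ref{lem:RH} and \eqref{eq:beta} give
\begin{align*}
\sum_{I\in\mathscr S}\beta_I^t\sum_{k\in I}u_I(k)^tg(k)&\lesssim\sum_{I\in\mathscr S}\#E_I\;\beta_I^t\,\big(\av_Ig^{(q/t)'}\big)^{1/(q/t)'}\\
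&\lesssim\sum_{k\in Q}(M_{s'}f(k))^t\,M_{(q/t)'}g(k)\lesssim\|f\|_{\ell_p}^t\|g\|_{\ell_{(p/t)'}} ,
\end{align*}
since $s'<p$ and $(q/t)'<(p/t)'$. Duality in $\ell_{p/t}(Q)$ completes the proof.
\end{proof}

\section{Transference for mean bounded actions}\label{sec:transfer}

In this section $\alpha$ is a positive action with $K=\sup_n\|A_n\|<\infty$. Implicit constants depend only on $G,V,p,t,K$ and $\sup_{s\in V}\|\alpha_s\|$.

\subsection{From the action to the group}

We use Lieb's concavity theorem \cite{Li} in the following form (see \cite{Ko82}): for $\xi\in L_2(\M)$, the function
\[
(a,b)\longmapsto\tau\big(b^{1/p'}\xi a^{1/p}\xi^*\big)
\]
is jointly concave on $\M_+\times\M_+$. Being homogeneous of degree one, it is also superadditive.

\begin{lem}\label{lem:lieb}
For all positive $x\in L_p(G;L_p(\M))$ and $z\in L_{p'}(G;L_{p'}(\M))$, and all $n\ge1$,
\[
\int_G\int_{V^n}\tau\big(z(g)\,\alpha_s(x(gs))\big)\,dm(s)\,dm(g)\le K\,m(V^n)\|x\|_p\|z\|_{p'} .
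\]
\end{lem}

\begin{proof}
Since $\alpha$ is bounded on $V^n$, we may assume by density that $x$ and $z$ are simple functions with values in $\M_+$. Put $x_0=(\int x^p\,dm)^{1/p}$ and $z_0=(\int z^{p'}dm)^{1/p'}$. Fix $s$ and write $\alpha_s=h^{1/2}J(\cdot)h^{1/2}$ as in Lemma \ref{lem:structure}. We have $J(x(gs))=J(x(gs)^p)^{1/p}$. So Lieb's theorem with $\xi=h^{1/2}$ gives
\[
\int_G\tau\big(z(g)\,\alpha_s(x(gs))\big)\,dm(g)\le\tau\big(z_0\,h^{1/2}J(x_0^p)^{1/p}h^{1/2}\big)=\tau(z_0\,\alpha_sx_0).
\]
Integrate over $s\in V^n$, and note that $\|x_0\|_p=\|x\|_p$ and $\|z_0\|_{p'}=\|z\|_{p'}$.
\end{proof}

Let $X\subset G$ be a maximal set containing the identity such that the sets $kV$, $k\in X$, are pairwise disjoint. Then $G=\bigcup_{k\in X}kV^2$. Comparing volumes and using \eqref{eq:growth}, we see that
\begin{equation}\label{eq:net}
(n+1)^{d(G)}\lesssim\#(X\cap kV^n)\lesssim(n+1)^{d(G)},\qquad k\in X,\ n\ge0 .
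\end{equation}
Thus $X$, with the metric $|k^{-1}l|$ and the counting measure, is a doubling space. By \cite[Theorem 4.1]{HK} it carries finitely many dyadic systems $\D^1,\dots,\D^M$ such that each cube contains, and is contained in, a ball of radius comparable to its scale, and each ball lies in a cube of comparable scale. In view of \eqref{eq:net}, there is a constant $\kappa$ with the following properties.
\begin{enumerate}
\item[(D1)] The cubes of $\D^i$ contained in a given $Q\in\D^i$ form a $\kappa$-regular tree.
\item[(D2)] Every cube $I$ satisfies $m(V^{\operatorname{diam}I+2})\le\kappa\,\#I$.
\item[(D3)] For $k\in X$ and $n\ge1$, the set $X\cap kV^{n+2}$ lies in a cube $I$ of one of the systems with $\#I\le\kappa\,m(V^n)$.
\end{enumerate}
For $k\in X$, let $w_k$ and $\Psi_k$ be given by Lemma \ref{lem:structure} for $T=\alpha_k$.

\begin{prop}\label{prop:Ap}
The weights $(w_k)$ satisfy \eqref{eq:Ap} on every cube, with a uniform constant.
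\end{prop}

\begin{proof}
Let $I$ be a cube and $n=\operatorname{diam}I+2$. By Lemma \ref{lem:structure} we may assume that $y_l=\alpha_lx_l$ with $x_l\in L_p^+(\M)$. We have to show that
\[
\sum_{k\in I}\Big\|\frac1{\#I}\sum_{l\in I}\alpha_{k^{-1}l}x_l\Big\|_p^p\lesssim\sum_{l\in I}\|x_l\|_p^p .
\]
Let $z_k\in L_{p'}^+(\M)$ for $k\in I$. Define functions on $G$, vanishing outside $IV$, by $x(ls)=\alpha_s^{-1}x_l$ and $z(ks)=\alpha_s^*z_k$ for $s\in V$. If $g\in kV$ and $g'\in lV$, then $g^{-1}g'\in V^n$ and
\[
\tau\big(z(g)\,\alpha_{g^{-1}g'}(x(g'))\big)=\tau(z_k\,\alpha_{k^{-1}l}x_l).
\]
Hence Lemma \ref{lem:lieb} and (D2) give
\[
m(V)^2\sum_{k,l\in I}\tau(z_k\,\alpha_{k^{-1}l}x_l)\lesssim\#I\,\Big(\sum_l\|x_l\|_p^p\Big)^{1/p}\Big(\sum_k\|z_k\|_{p'}^{p'}\Big)^{1/p'} .
\]
The assertion follows by duality.
\end{proof}

\subsection{From the group to the action}

\begin{proof}[Proof of Theorem \ref{thm:max}]
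Let $x\in L_p^+(\M)$ with $\|x\|_p=1$, and fix $N\ge1$. Put $\tilde x=\int_{V^2}\alpha_sx\,dm(s)$. Define $y_l=\alpha_l\tilde x$ for $l\in X\cap V^{2N+2}$, and $y_l=0$ for the other $l\in X$. Let $k\in X\cap V^N$ and $1\le n\le N$. The sets $lV^2$ with $l\in X\cap kV^{n+2}$ cover $kV^n$. So by (D3) there is a cube $I(k,n)\ni k$ with
\[
\alpha_kA_nx\le\frac1{m(V^n)}\sum_{l\in X\cap kV^{n+2}}y_l\le\kappa\,\av_{I(k,n)}y .
\]
In each system $\D^i$, take the maximal cubes among the finitely many $I(k,n)$. They are disjoint, and by Proposition \ref{prop:Ap} we may apply Theorem \ref{thm:weighted} to each of them. Adding the majorants from the $M$ systems and integrating over $\Omega$, we obtain $F_k\in L_0^+(\M)$ with $\alpha_kA_nx\le F_k$ for $n\le N$ and
\[
\sum_{k\in X\cap V^N}\Big\|\big|w_k^{1/2}F_kw_k^{1/2}\big|_t\Big\|_p^p\lesssim\#(X\cap V^{2N+2})\,\|\tilde x\|_p^p\lesssim\#(X\cap V^N).
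\]
Choose $k$ for which the summand is smallest, and put $F^{(N)}=\Psi_k^{-1}(w_k^{1/2}F_kw_k^{1/2})$. By \eqref{eq:Psi},
\[
A_nx\le F^{(N)}\quad(n\le N),\qquad\big\|\Tr(1+F^{(N)})^t\big\|_{p/t}\le C ,
\]
with $C$ independent of $N$.

To let $N\to\infty$, consider the contractions $b_N=(1+F^{(N)})^{-1}$. They satisfy $b_N\le(1+A_nx)^{-1}$ for $n\le N$. There are convex combinations $b_j'$ of $\{b_N:N\ge j\}$ which converge in $L_2(\M)$ to some $b$. Then $0\le b\le(1+A_nx)^{-1}$ for every $n$. For $\eta>0$ the function $(\cdot+\eta)^{-t}$ is continuous and operator convex on $[0,1]$. Hence $\|\Tr(b_j'+\eta)^{-t}\|_{p/t}\le C$, and the same bound holds for $b$. Letting $\eta\to0$, we find that $b$ has full support and that $F=b^{-1}$ has the required properties. Finally $\|F\|_t\le\||F|_t\|_p$, since $\mu$ is a probability measure.
\end{proof}

\section{Individual ergodic theorems}\label{sec:ind}

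Since the action need not be uniformly bounded, the F{\o}lner property does not directly control the averages of coboundaries. We therefore pass through smoothed averages.

\begin{proof}[Proof of Theorem \ref{thm:ind}]
Fix $0<\varepsilon\le1$. Let $\varphi$ be equal to $1$ on $[0,1]$, equal to $0$ on $[1+\varepsilon,\infty)$, and affine in between. Put
\[
B_nx=\frac1{\gamma_n}\int_G\varphi(|s|/n)\,\alpha_sx\,dm(s),\qquad\gamma_n=\int_G\varphi(|s|/n)\,dm(s).
\]
For $y\in L_p^+(\M)$ we have $B_ny\lesssim A_{2n}y$, so $(B_n)$ is uniformly bounded. Translating $s$ by $g$ on either side changes $\varphi(|s|/n)$ by at most $|g|/(\varepsilon n)$. Hence, for $n\ge|g|$,
\begin{equation}\label{eq:cob}
\pm B_n(1-\alpha_g)y\le\frac{C|g|}{\varepsilon n}A_{3n}y,\qquad\pm(1-\alpha_g)B_ny\le\frac{C|g|}{\varepsilon n}A_{3n}y .
\end{equation}

Let $\mathcal F$ be the space of fixed points and let $\mathcal C$ be the linear span of the elements $y-\alpha_gy$. By \eqref{eq:cob}, $B_n\to0$ strongly on $\overline{\mathcal C}$, and every weak cluster point of $(B_nx)$ lies in $\mathcal F$. Also $x-B_nx\in\overline{\mathcal C}$, and $B_n$ is the identity on $\mathcal F$. By reflexivity, $L_p(\M)=\mathcal F\oplus\overline{\mathcal C}$. Thus $B_n$ converges strongly to the corresponding projection $P$ onto $\mathcal F$, which does not depend on $\varepsilon$.

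We claim that $B_nx\to Px$ b.a.u.\ for every self-adjoint $x\in L_p(\M)$. Choose self-adjoint $x_j\in\mathcal F+\mathcal C$ with $\|x-x_j\|_p\le4^{-j}$, and let $y=\sum_j2^j|x-x_j|\in L_p^+(\M)$. By Theorem \ref{thm:max} there is $H\in L_0^+(\M)$ with $B_ny+Py\le H$ for all $n$. By \eqref{eq:cob} and the same theorem, there are $H_j\in L_0^+(\M)$ with $\pm(B_nx_j-Px_j)\le H_j/n$ for large $n$. So for each $j$ and all large $n$,
\[
\pm(B_nx-Px)\le2^{-j}H+H_j/n .
\]
Given $\eta>0$, there is a projection $e$ with $\tau(e^\perp)<\eta$ such that $eHe$ and all the $eH_je$ are bounded. Then $\|e(B_nx-Px)e\|_\infty\to0$, as claimed.

Now let $x\ge0$ and $n'=\lfloor n/(1+\varepsilon)\rfloor$. By \eqref{eq:growth}, for large $n$,
\[
(1+\varepsilon)^{-d(G)-1}B_{n'}x\le A_nx\le(1+\varepsilon)^{d(G)+1}B_nx .
\]
Apply the claim for $\varepsilon=1,\frac12,\frac13,\dots$ and intersect the resulting projections. We obtain $e$, with $\tau(e^\perp)$ as small as we like, which works for all these values of $\varepsilon$ and for which $e(Px)e$ is bounded. The last display then gives $\|e(A_nx-Px)e\|_\infty\to0$. The general case follows by linearity.
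\end{proof}

\section{Counterexamples}\label{sec:counter}

The trace is no longer assumed finite, and $A_n$ is given by \eqref{eq:Zav}. If $\M$ contains a unital copy of the matrix algebra $M_d$, then $\M=M_d\otimes\mathcal N$ with a product trace. We identify a linear map $\Phi$ on $M_d$ with $\Phi\otimes\mathrm{Id}$.

\subsection{Martingales along conditional bases}

Let $d\ge2$, let $\delta_1,\dots,\delta_d$ be the standard basis of $\mathbb C^d$, and let
\[
f_k=d^{-1/2}\sum_{j=1}^d\exp(2\pi\mathrm ijk/d)\,\delta_j,\qquad-d/2<k\le d/2,
\]
be the Fourier basis. Fix $0<\gamma<1$. We call a weight $w(k)=W(1+|k|)$ \emph{$\gamma$-admissible} if $W:[1,\infty)\to(0,\infty)$ satisfies $|\log W(u)-\log W(v)|\le\gamma|\log u-\log v|$. Put
\[
S=\sum_kw(k)^{1/2}f_kf_k^*,\qquad[w]=\Big(\frac1d\sum_kw(k)^p\Big)^{1/p}\Big(\frac1d\sum_kw(k)^{-p'}\Big)^{1/p'}.
\]
For $0\le j\le d$, let $R_j$ be the projection onto the span of $\delta_1,\dots,\delta_j$. For $1\le j\le d$ define
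\[
\mathbb E_jy=R_jyR_j+\sum_{l>j}\delta_l\delta_l^*\,y\,\delta_l\delta_l^*,\qquad P_jx=S\,\mathbb E_j(S^{-1}xS^{-1})\,S .
\]
Thus $P_d$ is the identity and $\mathbb E_1$ is the expectation onto the diagonal. With $v_j=SR_jf_0$ we have $\|v_d\|^2=W(1)$ and
\begin{equation}\label{eq:test}
P_1(S^2)=S^2,\qquad P_j(v_dv_d^*)=v_jv_j^*+d^{-1}S(1-R_j)S .
\end{equation}

\begin{lem}\label{lem:Pj}
Let $w$ be $\gamma$-admissible. For $x\in L_p^+(M_d\otimes\mathcal N)$ and $1\le j\le d$,
\[
\|P_1x\|_p\le[w]\,\|x\|_p,\qquad\|P_jx\|_p\le(C_\gamma+[w])\|x\|_p .
\]
\end{lem}

\begin{proof}
Let $b\ge0$ be diagonal, with entries in $L_p(\mathcal N)$. All diagonal entries of $S^{2p}$ equal $d^{-1}\sum_kw(k)^p$. So the Araki--Lieb--Thirring inequality \cite{Ko92} gives
\[
\tau\big((SbS)^p\big)\le\tau(S^pb^pS^p)=\Big(\frac1d\sum_kw(k)^p\Big)\tau(b^p).
\]
The same holds with $(S^{-1},w^{-1},p')$ in place of $(S,w,p)$. By duality this bounds $\|\mathbb E_1(S^{-1}xS^{-1})\|_p$, and the first assertion follows.

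Since $P_jx\le(SR_jS^{-1})x(SR_jS^{-1})^*+P_1x$, it remains to bound $\|SR_jS^{-1}\|$. Given $k,l$, let $u\le v$ be the numbers $1+|k|$ and $1+|l|$ in increasing order. If $u=v$, the $(k,l)$ entry of $SR_jS^{-1}-R_j$ in the Fourier basis vanishes. If $u<v$, the entry of $R_j$ has modulus at most $(d|\sin(\pi(k-l)/d)|)^{-1}\le(v-u)^{-1}$. So the entry of $SR_jS^{-1}-R_j$ has modulus at most
\[
\frac{(v/u)^{\gamma/2}-1}{v-u}\le u^{-\gamma/2}v^{\gamma/2-1}.
\]
As $\gamma<1$, Schur's test with the vector $(1+|k|)^{-1/2}$ bounds this matrix in terms of $\gamma$ alone.
\end{proof}

Next we realize the maps $P_j$ as ergodic averages. For an integer $\varrho\ge2$, put $\theta_j=\varrho^{2(j-d)-1}$ and $U=\operatorname{diag}(\exp(\mathrm i\theta_j))$. Let $B_n$ denote the averages \eqref{eq:Zav} of the map $x\mapsto(SUS^{-1})x(SUS^{-1})^*$.

\begin{lem}\label{lem:realize}
Fix $d$ and $S$. Up to errors which tend to $0$ as $\varrho\to\infty$, uniformly in $n\ge1$, the following hold.
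\begin{enumerate}
\item Each $B_n$ equals $\lambda P_j+(1-\lambda)P_{j-1}$ for some $2\le j\le d$ and $\lambda\in[-1,1]$.
\item For $1\le j\le d$ and $n=\varrho^{2(d-j)}$ we have $B_n=P_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi_n(\theta)=(2n+1)^{-1}\sum_{|k|\le n}\exp(\mathrm ik\theta)$. This function takes values in $[-1,1]$, is $n$-Lipschitz, and satisfies $|\phi_n(\theta)|\le\pi/(2n|\theta|)$ for $|\theta|\le\pi$. After conjugation by $S$, the map $B_n$ becomes the Schur multiplier with entries $\phi_n(\theta_l-\theta_{l'})$.

Suppose that $\varrho^{2(d-j)}\le n\le\varrho^{2(d-j+1)}$ with $2\le j\le d$. Then $n\theta_l\le1/\varrho$ for $l<j$, and $n\theta_l\ge\varrho$ for $l>j$. So, up to $O(1/\varrho)$, the entry with $l>l'$ equals $1$ if $l<j$, equals $\phi_n(\theta_j)$ if $l=j$, and vanishes if $l>j$. This is the symbol of $\lambda\mathbb E_j+(1-\lambda)\mathbb E_{j-1}$ with $\lambda=\phi_n(\theta_j)$. For $n=\varrho^{2(d-j)}$ we have $\lambda=1+O(1/\varrho)$. Finally, for $n\ge\varrho^{2(d-1)}$ all off-diagonal entries are $O(1/\varrho)$.
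\end{proof}

\subsection{Construction of mean bounded operators}

Let $(d_i,w_i)_{i\ge1}$ be dimensions and $\gamma$-admissible weights. Suppose that $\M$ contains mutually commuting unital copies of the algebras $M_{d_i}$. We denote the objects attached to the $i$th copy by $S_i$, $P_j^{(i)}$, and so on. Put $Q_i=P_1^{(1)}\cdots P_1^{(i-1)}$.

\begin{prop}\label{prop:assemble}
Assume that $[w_i]\le1+2^{-i}$ for all $i$. Let $0<\eta_i\le1$, and let $\omega$ be as in Theorem \ref{thm:counter}. There is an invertible $a\in\M$ such that $T=a(\cdot)a^*$ is mean bounded on $L_p(\M)$, $\|a^k\|^2\le\omega(|k|)$ for all $k$, and for all $i\ge1$ and $1\le j\le d_i$ there is $n\ge1$ with
\[
\big\|A_n-Q_iP_j^{(i)}:\M\to\M\big\|\le\eta_i .
\]
\end{prop}

\begin{proof}
In this proof the norm of a map is the larger of its norms on $\M$ and on $L_p(\M)$. Let
\[
\Gamma_i=\prod_{l\le i}\|S_l\|^2\|S_l^{-1}\|^2,\qquad\Gamma_0=\eta_0=1,\qquad\varepsilon_l=2^{-l}\min_{0\le i<l}\frac{\eta_i}{20\,\Gamma_i}.
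\]
We choose integers $n_1,\varrho_1,n_2,\varrho_2,\dots$ in this order, with $1\le n_1<n_2<\cdots$. The integer $\varrho_i$ defines $U_i$, the element $a_i=S_iU_iS_i^{-1}$ and its averages $B_n^{(i)}$. Let $A_n^{(i)}$ be the averages attached to $a_1\cdots a_i$, with $A_n^{(0)}$ the identity.

Assume inductively that $U_1\cdots U_{i-1}$ has simple spectrum in $M_{d_1}\otimes\dots\otimes M_{d_{i-1}}$. Choose $\epsilon\in(0,1)$ so that its eigenangles are $2\epsilon$-separated modulo $2\pi$. If $\varrho_i>1/\epsilon$, then $U_1\cdots U_i$ has simple spectrum as well. After conjugation by $S_1\cdots S_i$, the maps $A_n^{(i)}$ and $Q_iB_n^{(i)}$ become Schur multipliers. Their entries agree at the positions which are diagonal in the first $i-1$ factors. At the other positions the entries of $Q_iB_n^{(i)}$ vanish, and those of $A_n^{(i)}$ are $O(1/(n\epsilon))$. So we can choose $n_i$, independently of $\varrho_i>1/\epsilon$, such that
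\begin{equation}\label{eq:sep}
\|A_n^{(i)}-Q_iB_n^{(i)}\|\le\eta_i/3,\qquad n\ge n_i .
\end{equation}
We also require that $\omega(n_i)\ge2\Gamma_i$ and, if $i>1$, that $n_i\ge\varrho_{i-1}^{2d_{i-1}}$. We then take $\varrho_i>\max(1/\epsilon,n_i)$ so large that:
\begin{enumerate}
\item[(a)] each $Q_iB_n^{(i)}$ is within $\eta_i/3$ of some $Q_i(\lambda P_j^{(i)}+(1-\lambda)P_{j-1}^{(i)})$ with $|\lambda|\le1$;
\item[(b)] each $Q_iP_j^{(i)}$ is within $\eta_i/3$ of $Q_iB_n^{(i)}$ for some $n\in[n_i,\varrho_i^{2d_i}]$;
\item[(c)] $\|a_i^k-1\|\le\varepsilon_i$ for $|k|\le n_i$.
\end{enumerate}
This is possible by Lemma \ref{lem:realize} and because $a_i\to1$ as $\varrho_i\to\infty$. For $j=d_i$ in (b) we use $n=n_i$.

By (c), the product $a=\prod_ia_i$ converges in norm and is invertible. For $i\ge0$ and $|k|\le n_{i+1}$ we have
\[
a^k=(a_1\cdots a_i)^k(1+r),\qquad\|(a_1\cdots a_i)^k\|^2\le\Gamma_i,\qquad\|r\|\le\frac{\eta_i}{10\,\Gamma_i}.
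\]
Hence $\|a^k\|^2\le2\Gamma_i$ for these $k$, which gives $\|a^k\|^2\le\omega(|k|)$ for all $k$. It also follows that $\|A_n-A_n^{(i)}\|\le\eta_i/3$ for $n\le n_{i+1}$. Together with \eqref{eq:sep} and (b), this proves the approximation property. Together with \eqref{eq:sep} and (a), it shows that each $A_n$ is within distance $1$ of the identity or of a map as in (a). These maps are uniformly bounded on $L_p(\M)$ by Lemma \ref{lem:Pj}, since $\prod_i[w_i]<\infty$.
\end{proof}

We shall test $T$ as follows. Put $g_i=S_1^2\cdots S_{i-1}^2$ and $c_i=\|g_i^{-1}\|^{-1}$. These depend only on the first $i-1$ weights. Let $y_i\in M_{d_i}$ be the rank one matrix $v_dv_d^*$ attached to $w_i$. Given $\lambda_i>0$ and a nonzero projection $q_i$ commuting with $M_{d_1},\dots,M_{d_i}$, let
\[
x_i=\lambda_ig_iy_iq_i .
\]
Once all these data are fixed, we apply Proposition \ref{prop:assemble} with $\eta_i\le1/\|x_i\|_\infty$. By \eqref{eq:test}, for all $i$ and $j\le d_i$ there is then an $n$ with
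\begin{equation}\label{eq:approx}
\big\|A_nx_i-\lambda_ig_iP_j^{(i)}(y_i)q_i\big\|_\infty\le1,\qquad\text{and hence}\qquad A_nx_i+1\ge\lambda_ic_i\,v_j^{(i)}v_j^{(i)*}q_i .
\end{equation}

\subsection{Divergence for infinite traces and the critical exponent}

Fix $1/p'<\nu<1$ and $0<\beta<1/p$, and put $\sigma=(\nu+\beta)/(1/p'+\beta)>1$. Let $N\ge8$ be a multiple of $4$ and let $D\ge2$ be an integer. Set $L=N^\sigma$, $d=DN\lceil L/N\rceil$ and
\[
W(u)=\begin{cases}(L/N)^\beta(u/N)^\nu,&1\le u\le N,\\(L/u)^\beta,&N\le u\le L,\\1,&u\ge L.\end{cases}
\]
This weight is $\max(\nu,\beta)$-admissible, and $DL\le d\le2DL$. Since $\beta p<1<\nu p'$,
\[
\sum_kw(k)^p\le d+CL,\qquad\sum_kw(k)^{-p'}\le d+C(N/L)^{\beta p'}N^{\nu p'}=d+CL .
\]
Put $H=(L/N)^\beta/N$. We obtain, with $C$ independent of $N$ and $D$,
\begin{equation}\label{eq:data}
[w]\le1+C/D,\qquad\|v_d\|^2=HN^{1-\nu}.
\end{equation}
Let $\Pi\in M_d$ be the projection onto the span of $\{f_k:N/4<k\le N/2\}$. Its rank is $N/4$.

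\begin{lem}\label{lem:lower}
Let $\M=M_d\otimes\mathcal N$ and let $q\in\mathcal N$ be a projection of finite trace. Let $e\in\M$ be a projection with $\|e\,v_jv_j^*q\,e\|_\infty\le K$ for all $j$. Then
\begin{equation}\label{eq:lower}
\tfrac16\|\Pi qe\|_2-\|\Pi^\perp qe\|_2\le4\big(K\tau(\Pi q)/H\big)^{1/2}.
\end{equation}
In particular, if $\tau(1)=1$, $q=1$ and $\tau(e^\perp)\le N/(8d)$, then $K\ge H/1152$.
\end{lem}

\begin{proof}
For $1\le l\le N$ put $\chi_l=(R_{ld/N}-R_{(l-1)d/N})f_0$ and $z_l=S\chi_l$, and let $Z=\sum_lz_lz_l^*$. The $\chi_l$ are orthogonal with $\|\chi_l\|^2=1/N$, and $S^2\le(L/N)^\beta$. So $Z\le H$. For $N/4<k\le N/2$ we have
\[
|f_k^*\chi_l|=\frac{\sin(\pi k/N)}{d\sin(\pi k/d)}\ge\frac1{3N},\qquad w(k)\ge\tfrac14(L/N)^\beta .
\]
Moreover $f_k^*\chi_l$ depends on $l$ only through the factor $\exp(-2\pi\mathrm ikl/N)$. Therefore $\Pi Z\Pi$ is diagonal in the Fourier basis, and $\Pi Z\Pi\ge H\Pi/36$. It follows that
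\[
\|Z^{1/2}qe\|_2\ge H^{1/2}\big(\tfrac16\|\Pi qe\|_2-\|\Pi^\perp qe\|_2\big).
\]
On the other hand, each $z_l$ is a difference of two of the vectors $v_j$, so $\|e\,z_lz_l^*q\,e\|_\infty\le4K$. The support of $e\,z_lz_l^*q\,e$ has trace at most $\tau(q)/d=4\tau(\Pi q)/N$. Summing over $l$ gives $\|Z^{1/2}qe\|_2^2\le16K\tau(\Pi q)$, and \eqref{eq:lower} follows. For the last assertion, apply \eqref{eq:lower} to $e\wedge\Pi$, whose trace is at least $\tau(\Pi)/2$.
\end{proof}

In the next two proofs $w_i$ is the above weight with parameters $(N_i,D_i)$. We fix $D_i$ so large that \eqref{eq:data} gives $[w_i]\le1+2^{-i}$, and we choose the $N_i$ inductively.

\begin{proof}[Proof of Theorem \ref{thm:counter}(1)]
Let $\M$ be the infinite tensor product of the algebras $M_{d_i}$ with respect to the states with densities $\Pi_i/\operatorname{rank}\Pi_i$. It is a hyperfinite factor. The projections $q_i=\prod_{l>i}\Pi_l$, $i\ge0$, increase to $1$. The corner $q_0\M q_0$ is a tracial infinite tensor product of matrix algebras. So $\M$ has a normal semifinite faithful trace with
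\[
\tau(q_i)=\prod_{l\le i}\frac{4d_l}{N_l},
\]
and it is of type $\mathrm{II}_\infty$. Note that $\Pi_iq_i=q_{i-1}$.

Take $\lambda_i=i\,\tau(q_{i-1})/(c_iH_i)$. By \eqref{eq:data},
\[
\|x_i\|_p\le\lambda_i\|g_i\|\,H_iN_i^{1-\nu}\big(4\tau(q_{i-1})/N_i\big)^{1/p}=C_iN_i^{1/p'-\nu},
\]
where $C_i$ depends only on $i$ and the earlier parameters. Since $\nu>1/p'$, we can choose $N_i$ with $\|x_i\|_p\le2^{-i}$. Let $x=\sum_ix_i$.

Suppose that $\sup_n\|e(A_nx)e\|_\infty=K<\infty$ for a nonzero projection $e$. We may assume that $\tau(e)<\infty$. Since $x\ge x_i$, \eqref{eq:approx} and Lemma \ref{lem:lower} give
\[
\tfrac16\|q_{i-1}e\|_2-\|(q_i-q_{i-1})e\|_2\le4\big((K+1)/i\big)^{1/2}.
\]
Letting $i\to\infty$ we get $\|e\|_2=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(3)]
As $\nu\to1$ and $\beta\to1/p$, we have $\sigma\to1+1/p$. Since $1/t<1+1/p$, we may therefore fix $\nu$ and $\beta$ with
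\begin{equation}\label{eq:exp}
\nu-1+\sigma/p>(\sigma-1)/t .
\end{equation}
Let $\M$ be the tracial infinite tensor product of the $M_{d_i}$. Take $q_i=1$, choose $\lambda_i$ so that $\|x_i\|_p=2^{-i}$, and let $x=\sum_ix_i$. By \eqref{eq:data},
\[
\lambda_ic_iH_i=2^{-i}c_i\|g_i\|_p^{-1}N_i^{\nu-1}d_i^{1/p}.
\]
Put $\epsilon_i=N_i/(8d_i)$. Since $d_i$ is comparable to $D_iN_i^\sigma$, \eqref{eq:exp} allows us to choose $N_i$ with $\lambda_ic_iH_i/1152\ge1+i\,\epsilon_i^{-1/t}$. Then \eqref{eq:approx} and Lemma \ref{lem:lower} show that for every projection $e$,
\[
\tau(e^\perp)\le\epsilon_i\quad\Longrightarrow\quad\sup_n\|e(A_nx)e\|_\infty\ge i\,\epsilon_i^{-1/t}.
\]
A majorant $F\in L_t(\M)$ would have a spectral projection $e$ with $\tau(e^\perp)\le\epsilon_i$ and $\|eFe\|_\infty\le\|F\|_t\,\epsilon_i^{-1/t}$. This is impossible for large $i$. Since $t\le p$, the weak type $(p,p)$ inequality is excluded as well.
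\end{proof}

\begin{cor}\label{cor:matrix}
Let $C(d,K)$ be the supremum of the strong type $(p,p)$ constants of $(A_n)$ over all positive invertible operators on $L_p(M_d)$ with positive inverse and $\sup_n\|A_n\|\le K$. Then
\[
\sup_{K\ge1}\ \limsup_{d\to\infty}\frac{\log C(d,K)}{\log d}=\frac1{p+1}.
\]
\end{cor}

\begin{proof}
Use the normalized trace, and let $x\ge0$ with $\|x\|_p=1$. Then $A_nx\le\Lambda:=Kd^{1/p}$. Since $T^{\pm1}\le3A_1$ on positive elements, the constant in Theorem \ref{thm:max} depends here only on $p,t,K$. Let $F$ be the majorant given by that theorem, which we may take invertible. Then
\[
A_nx\le2(F^{-1}+\Lambda^{-1})^{-1}\le2\min(F,\Lambda),\qquad\|\min(F,\Lambda)\|_p^p\le\Lambda^{p-t}\|F\|_t^t .
\]
So $C(d,K)\lesssim d^{(p-t)/p^2}$, and the exponent tends to $1/(p+1)$ as $t\to p/(p+1)$.

Conversely, take the above weight with $D=2$, and $a=SUS^{-1}$ with $\varrho$ large. By Lemmas \ref{lem:Pj} and \ref{lem:realize}, the averages of $a(\cdot)a^*$ are bounded independently of $N$. Moreover, any majorant $F$ of the averages of $x=v_dv_d^*$ satisfies $v_jv_j^*\le F+H/2400$ for all $j$. By Lemma \ref{lem:lower}, the spectral projection of $F$ for $(H/2400,\infty)$ has trace greater than $N/(8d)$. With \eqref{eq:data} this gives $\|F\|_p\gtrsim N^{\nu-1/p'}\|x\|_p$. Here $d$ is comparable to $N^\sigma$, and $(\nu-1/p')/\sigma\to1/(p+1)$ as $\nu\to1$ and $\beta\to1/p$.
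\end{proof}

\subsection{Failure of almost uniform convergence}

\begin{proof}[Proof of Theorem \ref{thm:counter}(2)]
This time we fix $1-2/p<\nu<1/p'$ and use
\[
W(u)=\min\{1,(u/N)^\nu\},\qquad d=DN,
\]
where $D\ge32$ is a multiple of $8$. The weight is $\nu$-admissible, and $[w]\le1+C/D$ because $\nu p'<1$. For the normalized trace, $\|v_dv_d^*\|_p=N^{-\nu}d^{-1/p}$.

We first show that if $b\in M_d$ satisfies $0\le b\le1$ and has normalized trace at least $1/2$, then
\begin{equation}\label{eq:column}
K:=\max_j\|P_j(v_dv_d^*)\,b\|\ge\tfrac1{24}N^{-\nu/2}d^{-1/2}-d^{-1}.
\end{equation}
Since $S\le1$, \eqref{eq:test} gives $\|v_j\|\,\|bv_j\|\le K+1/d$. For $j\ge d/8$ we have $\|v_j\|^2\ge N^{-\nu}/8$. As $v_j-v_{j-1}=d^{-1/2}S\delta_j$, it follows that
\[
\|bS\delta_j\|\le6\,d^{1/2}N^{\nu/2}(K+1/d),\qquad j>d/8 .
\]
On the other hand, $S$ equals $1$ on a reducing subspace of codimension at most $2N$, and the Hilbert--Schmidt norm of $b$ is at least $d^{1/2}/2$. Hence
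\[
\sum_{j>d/8}\|bS\delta_j\|^2\ge\frac d4-2N-\frac d8\ge\frac d{16}.
\]
So $\|bS\delta_j\|\ge1/4$ for some $j>d/8$, and \eqref{eq:column} follows.

For fixed $D$, the right-hand side of \eqref{eq:column} divided by $\|v_dv_d^*\|_p$ is of order $N^{\nu/2+1/p-1/2}$. This tends to infinity with $N$, by the choice of $\nu$.

Let $\M$ be the tracial infinite tensor product of the $M_{d_i}$, with $D_i$ so large that $[w_i]\le1+2^{-i}$. Take $q_i=1$ and normalize $\|x_i\|_p=1$. Let $e\in\M$ be a projection with $\tau(e)\ge1/2$, and let $b$ be its conditional expectation onto $M_{d_i}$. By \eqref{eq:approx},
\[
1+\sup_n\|(A_nx_i)e\|_\infty\ge\lambda_ic_i\max_j\|P_j^{(i)}(y_i)e\|_\infty\ge\frac{c_i}{\|g_i\|_p}\cdot\frac{\max_j\|P_j^{(i)}(y_i)b\|}{\|y_i\|_p}.
\]
In view of \eqref{eq:column}, we can choose the $N_i$ inductively so that
\begin{equation}\label{eq:unb}
\sup_n\|(A_nx_i)e\|_\infty\ge i\qquad\text{whenever }\tau(e)\ge1/2 .
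\end{equation}

Suppose that $(A_nx)$ converges a.u.\ for every $x\in L_p^+(\M)$, and hence for every $x\in L_p(\M)$. For $l\ge1$, let $Y_l$ be the set of $x\in L_p(\M)$ for which there is $b\in\M$ with
\[
0\le b\le1,\qquad\tau(b)\ge7/8,\qquad\sup_n\|(A_nx)b\|_\infty\le l .
\]
These sets cover $L_p(\M)$, and they are closed by weak$^*$ compactness of the unit ball of $\M$. By Baire's theorem some $Y_l$ contains a closed ball, say with center $x_0$ and radius $r>0$. Let $b$ and $b'$ correspond to $x_0$ and $x_0+rx_i$, and put $e=\chi_{[1/2,1]}(b)\wedge\chi_{[1/2,1]}(b')$. Then $\tau(e)\ge1/2$ and $\sup_n\|(A_nx_i)e\|_\infty\le4l/r$. For large $i$ this contradicts \eqref{eq:unb}.
\end{proof}

\begin{rem}
Theorems \ref{thm:max} and \ref{thm:counter}(3) leave the single value $t=p/(p+1)$ undecided. We also do not know whether the strong type $(p,p)$ inequality holds when $\sup_n\|A_n\|$ is sufficiently close to $1$.
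\end{rem}

\end{document}
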